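\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\sse}{\subseteq}
\newcommand{\re}{\mathord{\restriction}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cc}{\mathfrak{c}}
\DeclareMathOperator{\dom}{dom}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{claim}{Claim}
\newtheorem*{claim1}{Claim 1}
\newtheorem*{claim2}{Claim 2}
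\newtheorem*{claim3}{Claim 3}
\newtheorem*{claim4}{Claim 4}
\newtheorem*{claim5}{Claim 5}

\begin{document}

\title{The extent of canonical cofinal maps on ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dobrinen and Todorcevic proved that Tukey reductions from a p-point are witnessed by continuous monotone maps on $\cP(\om)$, and asked how far this extends. We show that on every ultrafilter, a Borel monotone cofinal map can be replaced by a finitely generated one. No definability assumption is needed if the ultrafilter is basically separable. This class is closed downward in the Tukey order and contains all basically generated ultrafilters. Under CH it is exactly the class on which all monotone maps can be so canonized. We also show under CH that continuity can fail inside the Tukey type of a p-point, and that some ultrafilter not above $[\om_1]^{<\om}$ has $2^{\cc}$ selective Tukey predecessors, and hence has Tukey reductions with no definable witness.
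\end{abstract}

\maketitle

\section{Introduction}

A directed set $D$ is \emph{Tukey reducible} to a directed set $E$, written $D\le_T E$, when some map from $E$ to $D$ carries cofinal sets to cofinal sets. Equivalently, there is a \emph{Tukey map} from $D$ to $E$, one under which bounded sets have bounded preimages. Ultrafilters on $\om$ are directed by reverse inclusion, and a reduction $\cV\le_T\cU$ between them is always witnessed by a monotone map from $\cU$ onto a cofinal subset of $\cV$. The largest Tukey type of an ultrafilter on $\om$, the \emph{top}, is that of $[\cc]^{<\om}$.

The theory of these types rests on theorems which replace an arbitrary monotone map by one coded by a real. The first is due to Dobrinen and Todorcevic \cite[Theorem 20]{DT}: if $\cU$ is a p-point and $\cV\le_T\cU$, then some continuous monotone map on $\cP(\om)$ sends $\cU$ onto a cofinal subset of $\cV$. They asked whether continuous, or at least definable, witnesses exist when $\cU$ is basically generated (Question 27), or merely below the top (Question 28). They also asked whether the existence of continuous witnesses passes to Tukey predecessors (Question 29).

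Raghavan showed in \cite{RT} that continuity fails for the Fubini product of two non-isomorphic selective ultrafilters. He also showed that witnesses which are \emph{finitely generated}, meaning that $f(X)$ is the union of the values of $f$ on the finite subsets of $X$, exist whenever $\cU$ is basically generated by a base closed under finite intersections. Blass, Dobrinen and Raghavan \cite{BDR} canonized the cofinal maps on the generic ultrafilter for $\cP(\om\times\om)/\mathrm{Fin}\otimes\mathrm{Fin}$. Dobrinen \cite{Do} proved that for ultrafilters below a p-point, monotone cofinal maps are continuous on some cofinal set, and that below a Fubini iterate of p-points they are finitely generated on some cofinal set.

We introduce the class of \emph{basically separable} ultrafilters (Definition \ref{def.sep}) and prove the following.
\begin{enumerate}
\item For any ultrafilter $\cU$, a reduction $\cV\le_T\cU$ with a Borel monotone witness has a finitely generated witness (Theorem \ref{thm.borel}).
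\item If $\cU$ is basically separable, then every monotone map on $\cU$ is represented by a finitely generated map (Theorem \ref{thm.main}). This covers all ultrafilters Tukey reducible to a basically generated one, with no closure assumption on the base. Under CH it covers strictly more (Proposition \ref{prop.strict}), and the hypothesis is also necessary (Theorem \ref{thm.converse}).
\item Under CH, Question 29 has a negative answer, even within the Tukey type of a p-point (Corollary \ref{cor.29}).
\item Under CH, Question 28 has a negative answer: there is an ultrafilter $\cU\not\ge_T[\om_1]^{<\om}$ which is Tukey above $2^{\cc}$ selective ultrafilters (Theorem \ref{thm.28}).
\end{enumerate}
Some hypothesis is needed in (4), since Cancino-Manr\'{\i}quez and Zapletal \cite{CZ} proved it consistent that all nonprincipal ultrafilters on $\om$ are top.

\section{Notation and basic facts}

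Filters are proper, live on countable sets, contain the cofinite sets, and are ordered by $\supseteq$. Thus a subfamily of a filter is bounded exactly when its intersection is in the filter. A \emph{p-filter} is a filter containing a pseudo-intersection of each of its countable subfamilies. Power sets of countable sets are identified with $2^\om$, and products are ordered coordinatewise. The Fubini product $\cU\cdot\cV$ consists of the $Y\sse\om\times\om$ such that $\{i:(Y)_i\in\cV\}\in\cU$, where $(Y)_i=\{x:(i,x)\in Y\}$. ``Almost all'' means all but finitely many, and $\liminf_iX_i$ is the set of points lying in almost all $X_i$.

\begin{fact}[Jalali-Naini, Talagrand; see \cite{Ta}]\label{fact.gaps}
A filter on $\om$ is nonmeager if and only if for each sequence $n_0<n_1<\cdots$ it has a member which misses infinitely many of the intervals $[n_j,n_{j+1})$. Ultrafilters are nonmeager.
\end{fact}

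\begin{fact}\label{fact.basic}
Let $\cF$ be a nonmeager p-filter. If $X_i\in\cF$ for $i<\om$ and $\liminf_iX_i\in\cF$, then $(X_i)$ has a bounded subsequence.
\end{fact}

\begin{proof}
Some subsequence converges, necessarily to a member of $\cF$. For such sequences the statement is \cite[Theorem 14]{DT}.
\end{proof}

In a directed set, adding finitely many points does not affect boundedness. Suppose we have countably many sequences, and every subsequence of each has a bounded subsequence. Then a single infinite set of indices makes them all bounded. We refer to this as \emph{diagonalizing}.

\begin{defn}
A map $g:\cP(\om)\to\cP(\om)$ is \emph{finitely generated} if $g(X)=\bigcup\{g(s):s\in[X]^{<\om}\}$ for all $X$. Let $\cU$ be an ultrafilter and let $f:\cU\to\cP(\om)$ be monotone. A monotone map $g$, defined at least on $\cU$, \emph{represents} $f$ if for each $X\in\cU$ there is an $X'\in\cU$ such that
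\[
g(X')\sse f(X)\sse g(X).
\]
\end{defn}

A map $g$ is finitely generated exactly when each set $\{X:k\notin g(X)\}$ is topologically closed and closed under subsets. Such a map is monotone, and it is the pointwise limit of the continuous maps $X\mapsto g(X\cap n)$. Representation is transitive. If $f$ maps $\cU$ onto a cofinal subset of $\cV$, then so does every map representing $f$.

\section{Basically separable ultrafilters}\label{sec.sep}

We start with a theorem that needs no hypothesis on the ultrafilter. When $\cU$ is not a p-point, its members can carry bounds on the witnesses to an analytic condition, and bounding the witnesses turns that condition into a closed one.

\begin{thm}\label{thm.borel}
Let $\cU$ be an ultrafilter on $\om$, and let $f:\cU\to\cP(\om)$ be monotone and Borel in the subspace topology of $\cU$. Then $f$ is represented by a finitely generated map.
\end{thm}

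\begin{proof}
It suffices to find sets $K_k\sse\cU$, relatively closed in $\cU$ and closed under subsets lying in $\cU$, such that $g(X)=\{k:X\notin K_k\}$ represents $f$. Indeed, if $X_i\in K_k$ converge to $X$ and $X'\sse X$, then the sets $X_i\cap(X'\cup[i,\om))\in K_k$ converge to $X'$. So the closure $\overline{K_k}$ in $\cP(\om)$ is closed under subsets, and $X\mapsto\{k:X\notin\overline{K_k}\}$ is a finitely generated extension of $g$.

\emph{Case 1.} $\cU$ is a p-point. Here we repeat the argument of \cite[Theorem 20]{DT}. For finite $s$ and $k<\om$, fix $Y_{s,k}\in\cU$ with $s\sse Y_{s,k}$ and $k\notin f(Y_{s,k})$, if there is such a set. Let $Y\in\cU$ be almost contained in all these sets. Choose $n_0<n_1<\cdots$ so that $Y\setminus n_{j+1}\sse Y_{s,k}$ whenever $s\sse n_j$, $k<n_j$ and $Y_{s,k}$ is defined. Take $\tilde X\sse Y$ in $\cU$ missing infinitely many intervals $[n_j,n_{j+1})$, and put
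\[
K_k=\{X\in\cU:X\sse\tilde X\text{ and }k\notin f(X)\}.
\]
Then $g$ agrees with $f$ below $\tilde X$ and has value $\om$ elsewhere, so it represents $f$. Let $X\in\cU\cap\overline{K_k}$, so that $X\sse\tilde X$. Pick $j$ with $n_j>k$ and $\tilde X\cap[n_j,n_{j+1})=\emptyset$. For $s=X\cap n_j$, the set $Y_{s,k}$ is defined and contains $X$. Hence $X\in K_k$.

\emph{Case 2.} There are $A_0\supseteq A_1\supseteq\cdots$ in $\cU$ with no pseudo-intersection in $\cU$. For $X\in\cU$ put $e_X(n)=\min(X\cap A_n)$. The map $X\mapsto e_X$ is continuous from $\cU$ to $\om^\om$, and $e_X$ grows as $X$ shrinks. For any $h\in\om^\om$, the set $\bigcup_n(A_n\cap h(n))$ is a pseudo-intersection of the $A_n$. So its complement $X_h$ is in $\cU$, and $e_{X_h}\ge h$.

Fix a pairing function $\langle\cdot,\cdot\rangle$. Since $f$ is Borel, there are closed sets $C_k\sse\cP(\om)\times\om^\om$ such that, for $X\in\cU$, we have $k\notin f(X)$ if and only if $(X,y)\in C_k$ for some $y$. Let $K_k$ consist of those $X\in\cU$ for which there is a pair $(Z,y)\in C_k$ with
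\[
X\sse Z\quad\text{and}\quad y(n)\le e_X(\langle k,n\rangle)\text{ for all }n.
\]
This set is closed under subsets lying in $\cU$. Suppose $X_i\in K_k$, with witnesses $(Z_i,y_i)$, converge to $X\in\cU$. Since $e_{X_i}\to e_X$, the $y_i$ are pointwise bounded. So a subsequence of the witnesses converges, and its limit witnesses $X\in K_k$.

If $(Z,y)$ witnesses $X\in K_k$, then $Z\in\cU$ and $k\notin f(Z)\supseteq f(X)$. Thus $f(X)\sse g(X)$. Finally, given $X\in\cU$, choose $y_k$ with $(X,y_k)\in C_k$ for each $k\notin f(X)$, and choose $h$ with $h(\langle k,n\rangle)=y_k(n)$ for these $k$. Then $g(X\cap X_h)\sse f(X)$.
\end{proof}

We now isolate the property which makes the Borel assumption unnecessary, together with a weaker one used in Section \ref{sec.many}.

\begin{defn}\label{def.sep}
A \emph{labelled family} in a directed set $D$ is a family $(d_x,r_x)_{x\in\Lambda}$ with $d_x\in D$ and $r_x\in2^\om$. An index $x$ is a \emph{bounded limit} of $J\sse\Lambda$ if there are $x_i\in J$ such that $r_{x_i}\to r_x$ and $\{d_{x_i}:i<\om\}$ is bounded.
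\begin{enumerate}
\item $D$ is \emph{basically separable} if for each labelled family there is a countable $J\sse\Lambda$ of which every index is a bounded limit.
\item $D$ is \emph{condensed} if for each labelled family indexed by $\om_1$ there are $\delta$ and $\al_0<\al_1<\cdots$ such that $r_{\al_i}\to r_\delta$ and $\{d_{\al_i}:i<\om\}$ is bounded.
\end{enumerate}
\end{defn}

\begin{fact}\label{fact.down}
Both properties pass to Tukey predecessors. A basically separable directed set is condensed, and a condensed one is not Tukey above $[\om_1]^{<\om}$.
\end{fact}

\begin{proof}
For the first statement, apply a Tukey map to the $d_x$ and keep the labels. For the second, pair the labels $r_\al$ with distinct reals, obtain $J$, and take $\delta\notin J$. A sequence from $J$ witnessing that $\delta$ is a bounded limit then has infinite range. Lastly, the singletons show that $[\om_1]^{<\om}$ is not condensed.
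\end{proof}

Call a directed set \emph{weakly basic} if some cofinal subset carries a separable metrizable topology in which each convergent sequence has a bounded subsequence. Conditions of this kind are studied in \cite{ST} and \cite{GMo}. An ultrafilter is \emph{basically generated} \cite[Definition 15]{DT} if this holds with the Cantor topology. The block-basic ultrafilters of \cite[Section 6]{DT} are also weakly basic, by their definition.

\begin{fact}\label{fact.weak}
Weakly basic directed sets are basically separable. The ultrafilters Tukey reducible to a weakly basic directed set are closed under Fubini limits.
\end{fact}

\begin{proof}
Given a labelled family, enlarge each $d_x$ so that it lies in the distinguished cofinal set. Choose a countable $J$ for which the pairs $(d_x,r_x)$, $x\in J$, are dense among all such pairs. This $J$ works. For the second statement, diagonalizing shows that countable products of weakly basic sets are weakly basic, and $\lim_{n\to\cU}\cU_n\le_T\cU\times\prod_n\cU_n$ by \cite[Theorem 32]{DT}.
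\end{proof}

The next theorem is our extension of \cite[Theorem 20]{DT}.

\begin{thm}\label{thm.main}
Let $\cU$ be a basically separable ultrafilter. Then every monotone map $f:\cU\to\cP(\om)$ is represented by a finitely generated map. Hence, for each ultrafilter $\cV\le_T\cU$, some finitely generated $f^*:\cP(\om)\to\cP(\om)$ maps $\cU$ onto a cofinal subset of $\cV$.
\end{thm}

\begin{proof}
Apply the definition to the family $(X,f(X))_{X\in\cU}$ to get a countable $J\sse\cU$. Put
\[
g(X)=\bigcap\{f(C):X\sse C\in J\},
\]
where the empty intersection is $\om$. This map is monotone and Borel, and $f(X)\sse g(X)$ for $X\in\cU$. Given $X\in\cU$, take $C_i\in J$ such that $f(C_i)\to f(X)$ and $X'=\bigcap_iC_i\in\cU$. Then $g(X')\sse\bigcap_if(C_i)\sse f(X)$. So $g$ represents $f$, and we apply Theorem \ref{thm.borel} to $g\re\cU$.
\end{proof}

By Facts \ref{fact.down} and \ref{fact.weak}, the theorem applies to all ultrafilters obtained from basically generated and block-basic ones by repeatedly taking Fubini limits and Tukey predecessors. Under CH its hypothesis cannot be weakened.

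\begin{thm}\label{thm.converse}
Assume CH. An ultrafilter $\cU$ is basically separable if and only if every monotone map $f:\cU\to\cP(\om)$ is represented by a finitely generated map.
\end{thm}

\begin{proof}
Suppose $\cU$ is not basically separable. By recursion we get a labelled family $(X_\al,r_\al)_{\al<\om_1}$ in which no index is a bounded limit of the smaller indices. Each $Y\in\cU$ is contained in only countably many $X_\al$. Otherwise countably many of those indices would have labels dense among the labels of the rest, and any larger one would be a bounded limit of them.

List as $(K_\xi,\sigma_\xi)$, $\xi<\om_1$, all pairs with $K_\xi\sse\cP(\om)$ closed and $\sigma_\xi\in2^{<\om}$. We choose increasing ordinals $\al_\xi$. At stage $\xi$, first choose, if possible, a set $Y_\xi\in K_\xi\cap\cU$ such that no $\eta<\xi$ satisfies both $Y_\xi\sse X_{\al_\eta}$ and $\sigma_\xi\sse r_{\al_\eta}$. Then take $\al_\xi$ so large that $X_{\al_\xi}$ contains none of the sets $Y_\eta$, $\eta\le\xi$, which have been defined.

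Identifying $2^{<\om}$ with $\om$, define a monotone map on $\cU$ by
\[
f(X)=\{\sigma\in2^{<\om}:\text{there is no $\xi$ with }X\sse X_{\al_\xi}\text{ and }\sigma\sse r_{\al_\xi}\}.
\]
Note that $\sigma_\xi\in f(Y_\xi)$ whenever $Y_\xi$ is defined. Suppose a finitely generated $g$ represents $f$. For each $\sigma$, the pair $(\{X:\sigma\notin g(X)\},\sigma)$ is listed at some stage $\xi(\sigma)$. The set $Y_{\xi(\sigma)}$ is undefined, because $f(Y)\sse g(Y)$ for all $Y\in\cU$.

Take $\zeta$ above all $\xi(\sigma)$, and $X'\in\cU$ with $g(X')\sse f(X_{\al_\zeta})$. If $\sigma\sse r_{\al_\zeta}$, then $X'\in K_{\xi(\sigma)}$. So some $\eta<\zeta$ has $X'\sse X_{\al_\eta}$ and $\sigma\sse r_{\al_\eta}$. Thus $\al_\zeta$ is a bounded limit of smaller indices, a contradiction. The other direction is Theorem \ref{thm.main}.
\end{proof}

\section{Continuous cofinal maps on Fubini products}

The hypothesis of Theorem \ref{thm.main} depends only on the Tukey type. We now show that the existence of continuous witnesses does not.

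\begin{thm}\label{thm.fubini}
Let $\cU$ be an ultrafilter and let $\cV$ and $\cW$ be p-points. If there is a continuous monotone cofinal map $f:\cU\cdot\cV\to\cW$, then $\cW\le_T\cV$.
\end{thm}

\begin{proof}
We consider only subsets of $\Delta=\{(i,x):i<x\}\in\cU\cdot\cV$. For $Z\sse\Delta$, let $Z|n$ be the finite set $\{(i,x)\in Z:x<n\}$, and let $\Delta_n=\Delta\setminus\Delta|n$. For finite $t$ put $\psi(t)=\bigcap\{f(Y):t\sse Y\in\cU\cdot\cV\}$, and in general put $\psi(Z)=\bigcup_n\psi(Z|n)$. Since $f$ is continuous and monotone, $\psi(Y)=f(Y)$ for $Y\in\cU\cdot\cV$. Since $Y\cup\Delta_n\to Y$, we also have that if $t$ is finite and $k\notin\psi(t)$, then $k\notin\psi(t\cup\Delta_n)$ for large $n$.

For finite $t\sse\Delta$ and $s\sse\om$, put $\psi_{t,s}(B)=\psi(t\cup((s\times B)\cap\Delta))$. Call $(t,s)$ \emph{good} if $\psi_{t,s}$ maps $\cV$ into $\cW$.

\begin{claim}
If $Y\in\cU\cdot\cV$ and all nonempty sections of $Y$ are in $\cV$, then there is a good pair with $t\sse Y$ and $s\sse\dom Y$.
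\end{claim}

\begin{proof}
Suppose not. For each such pair choose $B_{t,s}\in\cV$ with $\psi_{t,s}(B_{t,s})\notin\cW$. Take $B\in\cV$ almost contained in each $B_{t,s}$, and $C\in\cW$ almost disjoint from each $\psi_{t,s}(B_{t,s})$. Choose $n_0<n_1<\cdots$ so that for all $t\sse Y|n_j$ and $s\sse n_j\cap\dom Y$,
\begin{enumerate}
\item $B\setminus n_{j+1}\sse B_{t,s}$ and $C\cap\psi_{t,s}(B_{t,s})\sse n_{j+1}$;
\item $\psi(t\cup\Delta_{n_{j+1}})\cap n_j\sse\psi(t)$.
\end{enumerate}
By Fact \ref{fact.gaps} there are $B'\sse B$ in $\cV$ and an infinite $J\sse\om$ such that $B'\cap[n_j,n_{j+2})=\emptyset$ for $j\in J$. The set
\[
Y'=\{(i,x)\in Y:x\in B'\text{ and }i<n_j\le x\text{ for some }j\in J\}
\]
is in $\cU\cdot\cV$, so $C\cap\psi(Y')$ is infinite. Pick $k$ in this intersection and consecutive members $j<j'$ of $J$ with $n_{j+1}\le k<n_{j'+1}$. As $Y'\sse Y'|n_{j'}\cup\Delta_{n_{j'+2}}$, condition (2) at $j'+1$ gives $k\in\psi(Y'|n_{j'})$. Let $t=Y'|n_j$ and $s=n_j\cap\dom Y$. Then $Y'|n_{j'}\sse t\cup(s\times(B\setminus n_{j+1}))$, so (1) gives $k<n_{j+1}$, a contradiction.
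\end{proof}

Given $C\in\cW$, take $Y$ as in the Claim with $f(Y)\sse C$, and a good pair $(t,s)$ for $Y$. Then $\psi_{t,s}(\bigcap_{i\in s}(Y)_i)\sse C$. It follows that for a single good pair, each member of $\cW$ almost contains some $\psi_{t,s}(B)$ with $B\in\cV$. Otherwise we could choose a counterexample for each good pair and let $C\in\cW$ be their pseudo-intersection. For this pair, $B\mapsto\psi_{t,s}(B)\setminus\min B$ is a monotone cofinal map from $\cV$ to $\cW$.
\end{proof}

\begin{cor}\label{cor.29}
Assume CH. There are a p-point $\cU$ and an ultrafilter $\cU'\equiv_T\cU$ such that no monotone cofinal map from $\cU'$ to $\cU$ is continuous.
\end{cor}

\begin{proof}
Let $\cV$ be selective. By \cite[Theorem 52]{DT} there is a p-point $\cU>_T\cV$. By \cite[Fact 30 and Corollary 34]{DT}, $\cU\cdot\cV\equiv_T\cU\times\cV\equiv_T\cU$. Let $\cU'=\cU\cdot\cV$ and apply Theorem \ref{thm.fubini} with $\cW=\cU$.
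\end{proof}

\begin{rem}
Question 29 of \cite{DT} concerns maps continuous on the whole ultrafilter. The inheritance theorem \cite[Theorem 2.6]{Do} concerns continuity on some cofinal subset, which is a weaker requirement.
\end{rem}

\section{Ultrafilters above a given directed set}

In this section we turn examples among directed sets into examples among ultrafilters. The ultrafilter will be generated by open sets and dense sets of a countable space, as in a construction on the rationals in \cite[Section 2]{CZ}. Here the topology is built along with the ultrafilter, and it encodes the directed set.

\begin{thm}\label{thm.realize}
Assume CH, and let $D$ be a directed set of size at most $\cc$. There is an ultrafilter $\cU\ge_TD$ on a countable set which is basically separable if $D^\om$ is, and condensed if $D^\om$ is.
\end{thm}

\begin{proof}
Fix a surjection $x\mapsto d_x$ from $2^\om$ onto $D$. Let $\cK$ be the family of countable compact sets $K\sse2^\om$ such that $\{d_x:x\in K\}$ is bounded. Let $Q$ be the countable set of clopen subsets of $2^\om$. For $q\in Q$ and $K\in\cK$ put
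\[
N(q,K)=\{p\in Q:p\cap K=q\cap K\}.
\]
This set is infinite. If $x\notin K$, it has members containing $x$ and members omitting $x$. For $\cL\sse\cK$ containing $\emptyset$ and closed under finite unions, let $\tau(\cL)$ be the topology on $Q$ with basic sets $N(q,L\cup F)$, where $L\in\cL$ and $F\sse2^\om$ is finite.

An \emph{approximation} is a triple $(\cL,\cO,\cE)$ of countable families such that $\cL$ is as above, $\cO$ consists of nonempty $\tau(\cL)$-open sets and contains $Q$, $\cE$ consists of $\tau(\cL)$-dense sets and contains the cofinite subsets of $Q$, and both $\cO$ and $\cE$ are closed under finite intersections. Approximations are ordered by coordinatewise inclusion. The union of a countable chain of approximations is an approximation.

\begin{claim1}
Given $X\sse Q$, each approximation has an extension $(\cL,\cO',\cE')$ in which, for some $O\in\cO'$ and $E\in\cE'$, the set $O\cap E$ is contained in $X$ or disjoint from $X$.
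\end{claim1}

\begin{proof}
Call an open set $O$ \emph{null} if $O\cap E'\cap X=\emptyset$ for some $E'\in\cE$. Let $O_1$ be the union of the null open sets, let $O_0=Q\setminus\overline{O_1}$, and let $E=(O_0\cap X)\cup(O_1\setminus X)$. For $E'\in\cE$, the set $E\cap E'$ meets each nonempty open subset of $O_0$ and each nonempty null open set, so it is dense. Since $O_0\cup O_1$ is dense, one of $O_0,O_1$ meets all members of $\cO$. Adjoin it to $\cO$, adjoin $E$ to $\cE$, and close under intersections.
\end{proof}

A \emph{presentation} over an approximation is a triple $(O,E,(K(q))_{q\in Q})$ such that $O\in\cO$, $E\in\cE$, each $K(q)$ is the union of a member of $\cL$ and a finite set, and $N(q,K(q))\sse O$ for $q\in O$. Its \emph{code} is
\[
(O,\,E,\,\{(q,p):K(q)\cap p=\emptyset\})\in\cP(Q)\times\cP(Q)\times\cP(Q\times Q).
\]
A \emph{task} is a sequence of presentations $(O_i,E_i,K_i)$, $i\le\om$, whose codes converge to the code of the last one, such that $\{d_x:x\in\bigcup_iK_i(q)\}$ is bounded for each $q$.

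\begin{claim2}
For each task there are an infinite $I\sse\om$ and an extension $(\cL',\cO',\cE')$ such that $O=\bigcap_{i\in I}O_i\in\cO'$ and $E=\bigcap_{i\in I}E_i\in\cE'$.
\end{claim2}

\begin{proof}
Whatever $I$ is, the set $K(q)=K_\om(q)\cup\bigcup_{i\in I}K_i(q)$ is compact, since each clopen superset of $K_\om(q)$ contains almost all $K_i(q)$. So $K(q)\in\cK$. Let $\cL'$ be generated by $\cL$ and these sets. Then $O$ is $\tau(\cL')$-open. We must choose $I=\{i_0<i_1<\cdots\}$ so that $O$ meets each $O'\in\cO$, and $E\cap E'$ is $\tau(\cL')$-dense for each $E'\in\cE$.

List all tuples $(O',E',L,q,Q_0,k)\in\cO\times\cE\times\cL\times Q\times[Q]^{<\om}\times\om$, and treat the $j$-th tuple at step $j$. Let $I_j=\{i_0,\dots,i_{j-1},\om\}$. Pick $p_0\in O'\cap\bigcap_{i\in I_j}O_i$, and put
\[
E''=E'\cap\bigcap_{i\in I_j}E_i,\qquad L''=L\cup\bigcup\{K_i(q'):i\in I_j,\ q'\in Q_0\}.
\]
Since $E''$ is $\tau(\cL)$-dense, for each $\bar x\in(2^\om)^k$ some $p\in E''\cap N(q,L'')$ agrees with $q$ at the entries of $\bar x$. By compactness, a finite set $P$ of such $p$ serves all $\bar x$. As the codes converge, all sufficiently large $i$ satisfy $p_0\in O_i$, $P\sse E_i$, and $K_i(q')\cap(p\triangle q)=\emptyset$ for $p\in P$ and $q'\in Q_0$. Take $i_j$ beyond this threshold and above the earlier choices.

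In the end $p_0\in O\cap O'$ and $P\sse E\cap E'$. Moreover, $P$ meets $N(q,L\cup\bigcup_{q'\in Q_0}K(q')\cup F)$ whenever $|F|\le k$. This is what was required.
\end{proof}

By CH there are only $\aleph_1$ subsets of $Q$ and $\aleph_1$ potential tasks. So we can build an increasing $\om_1$-chain of approximations in which Claim 1 is applied to every $X\sse Q$, and Claim 2 to every sequence which ever becomes a task. The sets $O\cap E$ from these approximations generate a nonprincipal ultrafilter $\cU$ on $Q$.

For $d\in D$ choose $x$ with $d_x=d$, and let $g(d)$ be whichever of $\{p:x\in p\}$ and $\{p:x\notin p\}$ is in $\cU$. This set is closed in all our topologies. Fix a generator $O\cap E$ of $\cU$ and a basic set $N(q,K)\sse O$. If $g(d)\supseteq O\cap E$, then $g(d)\supseteq N(q,K)$, so $x\in K$. Hence $g$ is a Tukey map, and $D\le_T\cU$.

For $X\in\cU$ choose a presentation with $O\cap E\sse X$. Let $c(X)$ be its code, and let $\bar d(X)\in D^Q$ assign to each $q$ a bound for $\{d_x:x\in K(q)\}$. If $c(X_i)\to c(X)$ and the $\bar d(X_i)$ are bounded, then the chosen presentations form a task from some stage on, so $(X_i)$ has a bounded subsequence. Given a labelled family $(X_y,r_y)$ in $\cU$, it now suffices to apply the hypothesis on $D^\om$ to the elements $\bar d(X_y)$ with labels $(r_y,c(X_y))$.
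\end{proof}

As a first application, Theorem \ref{thm.main} reaches beyond the ultrafilters of Fact \ref{fact.weak}. We use a directed set from \cite{To}; see also \cite{GMa}.

\begin{prop}\label{prop.strict}
Assume CH. There is a basically separable ultrafilter which is not Tukey reducible to any weakly basic directed set, and in particular not to any basically generated ultrafilter.
\end{prop}

\begin{proof}
Let $S\sse\om_1$ be stationary and costationary, and let $D$ be the set of compact subsets of $S$ ordered by inclusion. By Theorem \ref{thm.realize}, it is enough to show that $D^\om$ is basically separable and that $D$ is below no weakly basic set.

Let $((K_{x,n})_n,r_x)_{x\in\Lambda}$ be a labelled family in $D^\om$. Put it into a countable elementary submodel $M$ with $\delta=M\cap\om_1\in S$. Given $x$, elementarity provides $x_i\in\Lambda\cap M$ with $r_{x_i}\to r_x$ such that, for all $n$ and $\eta<\delta$, we have $\sup(K_{x_i,n}\cap\eta)=\sup(K_{x,n}\cap\eta)$ for almost all $i$. Then $\bigcup_iK_{x_i,n}\sse\delta$ has no limit point in $\delta\setminus S$, so its closure is in $D$.

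Suppose $g$ is a Tukey map from $D$ into a weakly basic set. We may assume that its values lie in the distinguished cofinal set. Take $M$ containing these objects with $\delta=M\cap\om_1\notin S$, and take $\al\in S\setminus\delta$. By elementarity there are $\al_i\in S$ increasing to $\delta$ with $g(\{\al_i\})\to g(\{\al\})$. Some subsequence of these values is bounded, but no subsequence of $(\{\al_i\})$ is bounded in $D$.
\end{proof}

\section{Tukey reductions with no definable witness}\label{sec.many}

We assume CH throughout this section. The aim is a directed set $D$ of size $\cc$ which is above $2^{\cc}$ selective ultrafilters and such that $D^\om$ is condensed.

Members of $T=2^{<\om_1}$ are \emph{nodes}, and members of $2^{\om_1}$ are \emph{branches}. We write $|t|$ for length, $s\wedge t$ for the longest common initial segment, and $s\perp t$ for incomparability. For $\xi<|t|$, put $t\langle\xi\rangle=(t\re\xi)^\frown(1-t(\xi))$. The first lemma is the usual tree construction of selective ultrafilters (compare \cite[Theorem 47]{DT}), carried out over a fixed nonmeager p-filter.

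\begin{lem}\label{lem.tree}
There are nonmeager p-filters $\cF_t$, $t\in T$, with $\cF_s\sse\cF_t$ for $s\sse t$, such that the filters $\cF_b=\bigcup_\xi\cF_{b\re\xi}$, $b\in2^{\om_1}$, are distinct selective ultrafilters.
\end{lem}

\begin{proof}
We first find a nonmeager p-filter $\mathcal G$ with the following property, where a set is \emph{positive} if it meets every member of $\mathcal G$. If $X_0\supseteq^*X_1\supseteq^*\cdots$ are positive and $h\in\om^\om$, then there are two disjoint positive sets, almost contained in every $X_n$, on each of which $h$ is constant or one-to-one.

List all triples $((X_n),h,(n_j))$ with $(X_n)$ almost decreasing and $(n_j)$ strictly increasing. We build a $\sse^*$-decreasing sequence $(G_\xi)_{\xi<\om_1}$ with $G_0=\om$. Along the way we reserve sets, beginning with $\om$, which are to have infinite intersection with every $G_\xi$. At stage $\xi>0$ consider the next triple. If all $X_n\cap G_\eta$, $\eta<\xi$, are infinite, take an infinite pseudo-intersection of these sets on which $h$ is constant or one-to-one. Split it into two infinite sets and reserve both. In any case, choosing one point at a time, find a pseudo-intersection $G_\xi$ of the earlier $G_\eta$ which meets each of the countably many reserved sets infinitely and misses infinitely many intervals $[n_j,n_{j+1})$. The $G_\xi$ and the cofinite sets generate the desired $\mathcal G$.

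Now list $\om^\om$ as $(h_\xi)_{\xi<\om_1}$. Choose positive sets $A_t$, almost decreasing along $T$, such that $A_{t^\frown0}\cap A_{t^\frown1}=\emptyset$ and $h_{|t|}$ is constant or one-to-one on each of these two sets. Let $\cF_t$ be generated by $\mathcal G$ and $A_t$. Every function is constant or one-to-one on some member of $\cF_b$, so $\cF_b$ is a selective ultrafilter.
\end{proof}

Fix such filters. Fix also a stationary costationary $S\sse\om_1$ and a continuous increasing chain $(N_\xi)_{\xi<\om_1}$ of countable elementary submodels of $H(\om_1)$ with union $H(\om_1)$. Let $N(t)$ be the first of these models containing $t$. A node $t$ of limit length is \emph{free} if $|t|\notin S$ and all proper initial segments of $t$ are in $N_{|t|}$.

A \emph{skeleton} is a nonempty countable $R\sse T$ closed under initial segments and under unions of chains. For a node or branch $t$, let $t_R$ be its longest initial segment in $R$, and put
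\[
L(R,t)=\{\xi<|t|:t\langle\xi\rangle\in R\}.
\]
This is the set of levels at which $R$ branches away from $t$. We require it to be sparse.

\begin{defn}
A skeleton $R$ is \emph{admissible} if the following hold for every node $t$ of limit length.
\begin{enumerate}
\item[(a)] If $(\xi_n,\xi'_n)_{n<\om}\in N(t)$ is a sequence of pairs of ordinals below $|t|$ and $\xi_n\to|t|$, then $\{n:[\xi_n,\xi'_n]\cap L(R,t)=\emptyset\}\in\cF_\emptyset$.
\item[(b)] If $t$ is not free, there is a $\zeta<|t|$ such that $L(R,t)\cap[\zeta,\xi)$ is finite for all $\xi<|t|$.
\end{enumerate}
Let $D$ be the set of pairs $(R,\varphi)$ such that $R$ is an admissible skeleton, $\varphi(t)\in\cF_t$ for $t\in R$, and $\varphi(s)\supseteq\varphi(t)$ for $s\sse t$ in $R$. Extend $\varphi$ to all nodes and branches by $\varphi(t)=\varphi(t_R)$. Put $(R,\varphi)\le(R',\varphi')$ if $R\sse R'$ and $\varphi(t)\supseteq\varphi'(t)$ for all $t$.
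\end{defn}

Conditions (a) and (b) are automatic when $L(R,t)$ is bounded in $|t|$, and in particular when $t\notin R$. They are preserved by finite unions of skeletons. So $D$ is directed, and it has size $\cc$.

\begin{fact}\label{fact.below}
$\cF_b\le_TD$ for every branch $b$.
\end{fact}

\begin{proof}
The map $(R,\varphi)\mapsto\varphi(b)$ is monotone. If $Y\in\cF_s$ with $s\sse b$, let $R$ consist of the initial segments of $s$, and let $\varphi$ have value $Y$ at $s$ and $\om$ elsewhere on $R$. Then $(R,\varphi)\in D$ and $\varphi(b)=Y$. So the map is onto $\cF_b$.
\end{proof}

\begin{thm}\label{thm.condensed}
$D^\om$ is condensed.
\end{thm}

\begin{proof}
Let $((R_{\al,m},\varphi_{\al,m})_{m<\om},r_\al)$, $\al<\om_1$, be a labelled family. Enlarging its members, assume that $R_{\al,m}$ increases with $m$. Take a countable $M\prec H(\theta)$, for large regular $\theta$, containing the family and all the objects fixed above, with $\delta=M\cap\om_1\in S$. Note that $M\cap H(\om_1)=N_\delta$. Call $A\sse\om_1$ \emph{large} if $\delta\in A\in M$. Large sets are uncountable and are closed under finite intersections.

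Call $t\in\bigcup_mR_{\delta,m}$ \emph{new} if all its proper initial segments are in $M$, but $t$ is not an initial segment of any branch in $M$. Then $t\notin M$, and $|t|$ is a limit ordinal at most $\delta$. For each new $t$ fix a function $\al\mapsto t^\al\in T$ in $M$ with $t^\delta=t$. Such a function exists because $M$ contains a sequence of enumerations of the sets $\bigcup_mR_{\al,m}$. Say that $\al$ \emph{avoids $\beta$ at} $(t,m)$ if
\[
t^\al\perp t^\beta\quad\text{and}\quad|t^\al\wedge t^\beta|\notin L(R_{\al,m},t^\al).
\]
In that case no initial segment of $t^\beta$ longer than $t^\al\wedge t^\beta$ is in $R_{\al,m}$.

For the first three claims, fix $m<\om$, new nodes $t_1,\dots,t_k$, and a finite set $B$ of branches in $M$. Call $\al$ and $\beta$ \emph{separated} if $t_l^\al\perp t_l^\beta$ for all $l$. Claim 1 uses the ultrafilter argument familiar from the specialization of trees \cite{BMR}.

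\begin{claim1}
Every large set contains $k+1$ pairwise separated ordinals.
\end{claim1}

\begin{proof}
It suffices to find in each large $A$ some $\beta<\delta$ separated from $\delta$. The members of $A$ above $\beta$ and separated from it then form a large set, and we can repeat.

Suppose there is no such $\beta$. For $\beta<\delta$ we have $t_l\not\sse t_l^\beta$, because $t_l^\beta\in M$. Hence
\[
A'=\{\al\in A:\forall\beta\in A\cap\al\ \exists l\ (t_l^\beta\sse t_l^\al)\}
\]
is large. Take an ultrafilter $\mathcal Z\in M$ on $A'$ containing the cocountable sets. For each $l$, the nodes $u$ with $\{\al\in A':u\sse t_l^\al\}\in\mathcal Z$ form a chain, which lies on a branch in $M$. Each $\al\in A'$ above $\delta$ has $t_l\sse t_l^\al$ for some $l$. So some $t_l$ belongs to its chain, although it is new.
\end{proof}

\begin{claim2}
Let $A$ be large and let $h:\om_1\to\om_1$ be in $M$. There is a $\beta\in A\cap\delta$ such that $\delta$ avoids $\beta$ at each $(t_l,m)$, and $L(R_{\delta,m},b)\cap[\beta,h(\beta))=\emptyset$ for each $b\in B$.
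\end{claim2}

\begin{proof}
Write $R=R_{\delta,m}$. Call $l$ \emph{narrow} if some countable set in $M$ contains all proper initial segments of $t_l$; in that case $|t_l|<\delta$. Fix a countable set $\Pi\in M$ of nodes which contains $\emptyset$ and does this for all narrow $l$.

If $t_l$ is free, then $|t_l|<\delta$ because $\delta\in S$, and $N_{|t_l|}$ shows that $l$ is narrow. So for each other $l$, condition (b) gives a witness $\zeta_l<|t_l|$. It also gives a witness $\zeta_b<\delta$ for $b\re\delta$, for each $b\in B$. Take a countable $M^-\prec H(\om_2)$ with $M^-\in M$ which contains $A$, $h$, $\Pi$, the functions $\al\mapsto t_l^\al$, the ordinals $\zeta_b$, the lengths $|t_l|$ for narrow $l$, and the nodes $t_l\re\zeta_l$ for the other $l$. Let $\delta^-=M^-\cap\om_1<\delta$.

If $l$ is not narrow, let $w_l$ be the shortest initial segment of $t_l$ outside $M^-$. Its length is a limit ordinal strictly between $\zeta_l$ and $|t_l|$. By (b) there is a $u_l\subsetneq w_l$ with $L(R,t_l)\cap[|u_l|,|w_l|)=\emptyset$. Likewise there is a $\xi<\delta^-$ with $L(R,b)\cap[\xi,\delta^-)=\emptyset$ for all $b\in B$. Shrink $A$ to a large set in $M^-$ whose members $\beta$ satisfy $\beta\ge\xi$, $|t_l^\beta|=|t_l|$ for narrow $l$, and $u_l\sse t_l^\beta$ for the other $l$. Every $\beta\in A\cap M^-$ now meets the requirement concerning $B$, since $h(\beta)<\delta^-$.

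Work in $M^-$. For each tuple $\bar v$ of members of $\Pi$ indexed by the narrow $l$, let $E_{\bar v}$ be a set of $k+1$ pairwise separated members of
\[
\{\beta\in A:v_l\sse t_l^\beta\text{ for all narrow }l\}
\]
if there is such a set, and let $E_{\bar v}=\emptyset$ otherwise. Write $\Pi$ as an increasing union of finite sets $\Pi_n\ni\emptyset$. For narrow $l$, let $\rho_{l,n}<|t_l|$ bound the finitely many lengths $|t_l^\beta\wedge t_l^{\beta'}|$, where $\beta\ne\beta'$ lie in a common $E_{\bar v}$ and $\bar v$ has entries in $\Pi_n$.

For narrow $l$, let $u_{l,n}$ be the longest initial segment of $t_l$ in $\Pi_n$. Then $|u_{l,n}|<|t_l|$ and $|u_{l,n}|\to|t_l|$. The sequence $(|u_{l,n}|,\rho_{l,n})_n$ is definable from $t_l$ and members of $N_\delta$. Since $t_l\notin N_\delta$, it belongs to $N(t_l)$. By (a), there is one $n$ such that
\[
[|u_{l,n}|,\rho_{l,n}]\cap L(R,t_l)=\emptyset\quad\text{for all narrow }l.
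\]
Let $\bar v=(u_{l,n})_l$. By Claim 1, $E_{\bar v}\sse A\cap M^-$ has $k+1$ elements. For each $l=1,\dots,k$ choose $\beta_l\in E_{\bar v}$ maximizing $|t_l^{\beta_l}\wedge t_l|$, and let $\beta\in E_{\bar v}$ differ from all $\beta_l$.

Fix $l$ and put $v=t_l^\beta\wedge t_l$. By maximality, $v\sse t_l^\beta\wedge t_l^{\beta_l}\subsetneq t_l^\beta$. Also $v\in M^-$, so $v\ne t_l$. Thus $t_l^\beta\perp t_l$. If $l$ is narrow, then $|u_{l,n}|\le|v|\le\rho_{l,n}$. Otherwise $u_l\sse v\subsetneq w_l$. In both cases $|v|\notin L(R,t_l)$.
\end{proof}

Reflection now exchanges the roles of the two ordinals.

\begin{claim3}
Let $A$ be large and $\eta<\om_1$. Uncountably many $\al\in A$ avoid $\delta$ at each $(t_l,m)$ and satisfy $L(R_{\al,m},b)\cap[\delta,\eta)=\emptyset$ for each $b\in B$.
\end{claim3}

\begin{proof}
Let $Z(\beta,\eta)$ be the set of $\al\in A$ with these properties when $\delta$ is replaced by $\beta$. Let $A'$ be the set of $\beta\in A$ such that $Z(\beta,\eta)$ is countable for some $\eta$. Let $h(\beta)$ be the least such $\eta$, with $h=0$ off $A'$. Then $Z,A',h\in M$. If the claim fails, $A'$ is large, and Claim 2 gives $\beta\in A'\cap\delta$ with $\delta\in Z(\beta,h(\beta))$. But this set is countable and belongs to $M$, so it is contained in $\delta$.
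\end{proof}

Take a countable $M'\prec H(\theta)$ with $M\in M'$ and $\delta'=M'\cap\om_1\notin S$. There are only countably many large sets, new nodes, and branches in $M$. So repeated use of Claim 3 in $M'$ yields $\delta<\al_0<\al_1<\cdots$ with supremum $\delta'$ such that:
\begin{enumerate}
\item[(i)] each large set contains almost all $\al_i$;
\item[(ii)] for each new $t$ and each $m$, almost all $\al_i$ avoid $\delta$ at $(t,m)$;
\item[(iii)] for each branch $b\in M$, each $m$ and each $\eta<\delta'$, almost all $i$ satisfy $L(R_{\al_i,m},b)\cap[\delta,\eta)=\emptyset$.
\end{enumerate}
By (i), $r_{\al_i}\to r_\delta$. These properties pass to subsequences. So, diagonalizing, it suffices to fix $m$ and find a bounded subsequence of $(R_{\al_i,m},\varphi_{\al_i,m})_i$. From now on we omit $m$.

Let $P$ consist of the nodes in $R_\delta\cap M$, the new nodes in $R_\delta$, and the nodes $b\re\eta$ where $b\in M$ is a branch, $b\re\delta\in R_\delta$ and $\delta\le\eta\le\delta'$. This set is countable and closed under initial segments. It contains each node of $R_\delta$ whose proper initial segments are all in $M$. New nodes are maximal in $P$, and distinct branches in $M$ differ below $\delta$. It follows that $P$ is a skeleton, and that $L(P,t)\setminus L(R_\delta,t)$ has at most one element for each $t$.

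\begin{claim4}
Each node outside $P$ belongs to only finitely many $R_{\al_i}$.
\end{claim4}

\begin{proof}
It is enough to consider an immediate successor $v\notin P$ of a node $t\in P$. If $t\in M$, then $v\in M\setminus R_\delta$, and (i) applies. If $t$ is new, then $t\notin R_{\al_i}$ for almost all $i$, by (ii). If $t=b\re\eta$ with $\delta\le\eta<\delta'$, then $v=b\langle\eta\rangle$, and (iii) applies. Finally, all nodes of $R_{\al_i}\in M'$ have length less than $\delta'$.
\end{proof}

\begin{claim5}
For every node $t$,
\begin{enumerate}
\item $\liminf_i\varphi_{\al_i}(t)\in\cF_t$.
\end{enumerate}
If $|t|$ is a limit ordinal, there is also a $\zeta<|t|$ such that:
\begin{enumerate}
\item[(2)] if $\zeta\le\xi\le\xi'<|t|$ and $L(R_\delta,t)\cap[\xi,\xi']$ is finite, then for almost all $i$ we have $L(R_{\al_i},t)\cap[\xi,\xi']\sse L(R_\delta,t)$;
\item[(3)] if $t$ is not free, then $\zeta$ witnesses (b) at $t$ for almost all $R_{\al_i}$.
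\end{enumerate}
\end{claim5}

\begin{proof}
\emph{Case 1.} $t\in P$ and $|t|\le\delta$. If $t$ is new, $t^\al$ is already defined. Put $t^\al=t$ if $t\in M$, and $t^\al=b\re\al$ if $t=b\re\delta$ with $b\in M$. In each case the function $\al\mapsto t^\al$ is in $M$ and $t^\delta=t$.

If $t$ is not new, then $t\sse t^{\al_i}$. If $t$ is new, put $\nu_i=|t\wedge t^{\al_i}|$. Then $\nu_i\to|t|$ by (i). By (ii), almost all $i$ satisfy $\nu_i<|t^{\al_i}|$ and $t\re(\nu_i+1)\notin R_{\al_i}$, and so
\begin{equation}\tag{$*$}
L(R_{\al_i},t)\sse(L(R_{\al_i},t^{\al_i})\cap\nu_i)\cup\{\nu_i\}.
\end{equation}
Either way, $\varphi_{\al_i}(t)\supseteq\varphi_{\al_i}(t^{\al_i})$ for almost all $i$. The right side converges to $\varphi_\delta(t)\in\cF_t$ by (i), which proves (1).

In (2), the ordinals $\xi,\xi'$ and the finite set are in $M$. So by (i), $L(R_{\al_i},t^{\al_i})\cap[\xi,\xi']$ equals that finite set for almost all $i$. For (3), let $\zeta$ witness (b) for $R_\delta$ at $t$. By (i), for almost all $i$ the sets $L(R_{\al_i},t^{\al_i})\cap[\zeta,\xi)$, $\xi<|t^{\al_i}|$, are all finite. Now (2) and (3) follow from $t\sse t^{\al_i}$ or from $(*)$.

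\emph{Case 2.} $t=b\re\eta\in P$ with $b\in M$ and $\delta<\eta\le\delta'$. If $\eta<\delta'$, then for almost all $i$ we have $\varphi_{\al_i}(t)\supseteq\varphi_{\al_i}(b\re\al_i)$, and the right side converges to $\varphi_\delta(b\re\delta)\in\cF_t$. If $\eta=\delta'$, then $\varphi_{\al_i}(t)=\varphi_{\al_i}(b)$, which converges to $\varphi_\delta(b)=\varphi_\delta(t)\in\cF_t$. By (iii), $\zeta=\delta$ satisfies (2), and it satisfies (3) when $\eta<\delta'$. The node $b\re\delta'$ is free, since $\delta'\notin S$ and $M'\cap H(\om_1)=N_{\delta'}$.

\emph{Case 3.} $t\notin P$. By Claim 4, almost all $i$ satisfy $\varphi_{\al_i}(t)=\varphi_{\al_i}(t_P)$ and $L(R_{\al_i},t)\sse|t_P|+1$. So (1) follows from the earlier cases, and we take $\zeta=|t_P|+1$.
\end{proof}

Consider the countably many nodes $t\in P\cup\bigcup_iR_{\al_i}$ and, for those of limit length, the countably many sequences in condition (a). For such a node and sequence, put $G_\al=\{n:[\xi_n,\xi'_n]\cap L(R_\al,t)=\emptyset\}\in\cF_\emptyset$. By (2), $\liminf_iG_{\al_i}\supseteq^*G_\delta$. Using this, (1) and Fact \ref{fact.basic}, diagonalize to get an infinite $I\sse\om$ such that, for all these nodes and sequences,
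\[
\bigcap_{i\in I}\varphi_{\al_i}(t)\in\cF_t\quad\text{and}\quad\bigcap_{i\in I}G_{\al_i}\in\cF_\emptyset.
\]
Put $R=P\cup\bigcup_{i\in I}R_{\al_i}$ and $\varphi(t)=\bigcap_{i\in I}\varphi_{\al_i}(t)$.

By Claim 4, a chain in $R$ either lies in $P$ or has a final segment covered by finitely many $R_{\al_i}$, $i\in I$. So $R$ is a skeleton. It satisfies (a) by the choice of $I$ and the observation about $L(P,t)$. For (b) at a non-free $t$, use (3) to take $\zeta$ as in Claim 5 so large that it witnesses (b) for $R_\delta$ and for all $R_{\al_i}$. For $\zeta\le\xi<|t|$, each set $L(R_{\al_i},t)\cap[\zeta,\xi]$ is finite, and by (2) almost all of them lie in the finite set $L(R_\delta,t)\cap[\zeta,\xi]$. Hence $L(R,t)\cap[\zeta,\xi]$ is finite.

Thus $R$ is admissible. Since $\varphi(t)=\varphi(t_R)$ for all $t$, the pair $(R,\varphi)$ is a member of $D$, and it bounds $\{(R_{\al_i},\varphi_{\al_i}):i\in I\}$.
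\end{proof}

\begin{thm}\label{thm.28}
Assume CH. There is an ultrafilter $\cU$ on $\om$ such that $\cU\not\ge_T[\om_1]^{<\om}$ and $\cU$ is Tukey above $2^{\cc}$ selective ultrafilters. Consequently, for any family of fewer than $2^{\cc}$ maps on $\cU$, there is a selective $\cV\le_T\cU$ such that no map in the family is a cofinal map from $\cU$ to $\cV$.
\end{thm}

\begin{proof}
Theorems \ref{thm.realize} and \ref{thm.condensed} give a condensed ultrafilter $\cU\ge_TD$. It is not above $[\om_1]^{<\om}$ by Fact \ref{fact.down}, and it is above every $\cF_b$ by Fact \ref{fact.below}. A cofinal map from $\cU$ to $\cV$ determines $\cV$, since its range generates $\cV$.
\end{proof}

In particular, witnesses cannot always be found among the Borel maps, the projective maps, or the maps definable over $(H(\om_1),\in,\cU)$ with parameters.

\section{Concluding remarks and problems}

Theorem \ref{thm.28} and the model of \cite{CZ} show that the statement ``every Tukey reduction from a non-top ultrafilter to an ultrafilter has a Borel monotone witness'' is independent of ZFC. By Theorem \ref{thm.borel}, it is equivalent to the same statement for finitely generated witnesses. In the model of \cite{CZ}, however, it holds vacuously.

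\begin{question}
Is this statement consistent with the existence of a p-point? Is it refuted by Martin's Axiom?
\end{question}

The proof of Theorem \ref{thm.converse} uses CH, and the map it constructs need not generate an ultrafilter.

\begin{question}
Does Theorem \ref{thm.converse} hold in ZFC? Does it remain true under CH if only monotone cofinal maps into ultrafilters are considered?
\end{question}

\end{document}
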